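\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\diag}{{\rm diag}}

\begin{document}
\title{\bf Relations of linear degree among \\ principal minors of an $n{\times}n$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The variety of principal minors of $n{\times}n$-matrices is cut out by explicit polynomials of degree at most $60n$. This is optimal up to the constant factor. It extends to all $n$ the equations found by Lin and Sturmfels for $n=4$. We also determine the singular locus of this variety, and we prove that relations of degree $O(n)$ define it scheme-theoretically at every smooth point.
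\end{abstract}

\section{Introduction}

Which lists of $2^n$ numbers are the principal minors of an $n{\times}n$-matrix? This is the Principal Minor Assignment Problem \cite{HSn}. For symmetric matrices, equations of degree four suffice for all $n$, by work of Holtz and Sturmfels \cite{HS} and Oeding \cite{O}. For general matrices, Lin and Sturmfels \cite{LS} solved the case $n=4$ with equations of degree $12$, and they conjectured that this degree suffices for all $n$. Al Ahmadieh and Vinzant \cite{AV2} characterized principal minors by the existence of certain factorizations. They also showed that finitely many equations cannot suffice up to symmetry. Their result concerns the number of indices in an equation, and not its degree. In this paper we find the order of growth of the degree.

We identify a vector $u \in \C^{2^n}$ with the multiaffine polynomial
$$ f \,=\, \sum_{I \subseteq [n]} u_I \prod_{i \notin I} x_i . $$
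We call $f$ \emph{determinantal} if $f = \det(A+BX)$ for some $n{\times}n$-matrices $A$ and $B$, where $X = \diag(x_1,\ldots,x_n)$. The determinantal polynomials with $u_\emptyset = 1$ are the vectors of principal minors. We use the following facts from \cite{LS}. The determinantal polynomials form the cone over a closed irreducible variety $\V_n \subseteq \PP^{2^n-1}$ of dimension $n^2-n+1$. This variety fills its ambient space for $n \leq 3$, and $\V_4$ is cut out by $718$ forms of degree~$12$. In our three theorems we assume $n \geq 4$.

Our equations are of two kinds. First, regard $f$ as a polynomial in any four of its variables, and substitute its $16$ coefficients into the $718$ forms. The \emph{quartet relations} state that the results vanish identically in the other variables. Second, choose a \emph{root} $r \in [n]$, and write $\partial_i = \partial/\partial x_i$. For distinct $i,j,k \neq r$ we set
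\begin{eqnarray*}
\Delta_i & = & \partial_r f\cdot \partial_i f - f \cdot \partial_r\partial_i f, \\
H_{ij} & = & (\partial_j \Delta_i)^2 - 2 \Delta_i \cdot \partial_j^2 \Delta_i, \\
S_{ijk} & = & \Delta_i \cdot\partial_k H_{ij} - 2 H_{ij}\cdot \partial_k \Delta_i .
\end{eqnarray*}
Here $H_{ij}$ is the $2{\times}2{\times}2$-hyperdeterminant of $f$ with respect to $x_r,x_i,x_j$, and $S_{ijk}$ has degree six in $u$. A \emph{closed walk} of length $\ell$ is a cyclic sequence $(e_t)_{t \in \Z/\ell}$ of $2$-element subsets of $[n] \backslash \{r\}$ with $|e_t \cap e_{t+1}| = 1$. Write $e_t = \{i_t,j_t\}$ and $e_{t+1} = \{i_t,k_t\}$, and let $\nu$ be the number of indices $t$ with $i_t \neq i_{t+1}$. The associated \emph{walk relation} is the following identity in $x$:
\begin{equation}
\label{eq:walk}
\prod_{t} S_{i_t j_t k_t} \,\,=\,\, (-1)^\nu \prod_t S_{i_t k_t j_t}.
\end{equation}

\begin{thm}
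\label{thm:main}
A multiaffine polynomial is determinantal if and only if it satisfies the quartet relations and all walk relations of length at most $10n$. In particular, $\V_n$ is cut out by equations of degree at most $60n$.
\end{thm}

For a fixed root there are $\binom{n-1}{2}$ pairs that a walk can visit. The main point of the proof is that walks of linear length are enough. A simple example shows that one cannot do better, apart from the constant.

\begin{thm}
\label{thm:lower}
The variety $\V_n$ is not cut out by equations of degree less than $n-2$. Hence the least degree in which $\V_n$ is cut out is $\Theta(n)$.
\end{thm}

The theorem of Lin and Sturmfels for $n=4$ is scheme-theoretic. We extend this aspect to all $n$ at the smooth points, and we identify these points. A \emph{cut} of a matrix $A$ is a set $M \subset [n]$ with $2 \leq |M| \leq n-2$ such that the two off-diagonal blocks $A_{M,M^c}$ and $A_{M^c,M}$ have rank at most one.

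\begin{thm}
\label{thm:smooth}
The singular locus of $\V_n$ is the closure of the set of principal minor vectors of matrices that are symmetric or have a cut. There is an absolute constant $c$ such that the relations of degree at most $cn$ generate the prime ideal of $\V_n$ locally at every other point.
\end{thm}

For comparison, any projective variety is cut out set-theoretically, and scheme-theoretically at its smooth points, by forms whose degree is that of the variety \cite{Mu}. This bound is at least exponential for $\V_n$, because $\V_n$ spans $\PP^{2^n-1}$ and so its degree exceeds its codimension.

In Section 2 we use cycle-sums to turn our problem into one of orienting a colored complete graph. Section 3 explains the sextics $S_{ijk}$ and proves Theorem~\ref{thm:lower}. Theorem \ref{thm:main} is proved in Section 4, along with a version for real matrices, and Theorem \ref{thm:smooth} is proved in Section 5. The origins of our methods are discussed at the end, in Remark \ref{rem:credit}.

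\section{Cycle-Sums and Colors}

Fix a multiaffine polynomial $f \neq 0$. Let $\Omega$ be an algebraic closure of $\C(x)$. The $\partial_i$ extend uniquely to commuting derivations of $\Omega$. A \emph{kernel} on $J \subseteq [n]$ is a $J{\times}J$-matrix $G$ over $\Omega$ such that
$$ \det(1+GY) \,=\, f(x+y)/f(x), $$
where $y$ is a vector of unknowns supported on $J$, and $Y = \diag(y_j : j \in J)$. As in \cite{LS}, the \emph{cycle-sum} $C_I(G)$ is the sum of the products $\prod_{i \in I} G_{i\pi(i)}$ over all cyclic permutations $\pi$ of a non-empty set $I$. We also set
$$ C_I \,=\, (-1)^{|I|-1} \Bigl(\,\prod_{i \in I} \partial_i \Bigr) \log f \,\,\in\, \C(x). $$

\begin{lem}
\label{lem:kernel}
A matrix $G$ is a kernel on $J$ if and only if $C_I(G) = C_I$ for all non-empty $I \subseteq J$. The polynomial $f$ is determinantal if and only if it has a kernel on $[n]$. It satisfies the quartet relations if and only if it has a kernel on every $4$-element set.
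\end{lem}

\begin{proof}
For the first assertion, take logarithms modulo the squares $y_j^2$. Now let $f_J$ be the polynomial over $\Omega$ obtained from $f$ by replacing $x_j$ with a new unknown $z_j$ for each $j \in J$. If $f_J = \det(A+BZ)$ then $(A+BX)^{-1}B$ is a kernel, where all matrices are indexed by $J$. Conversely, a kernel $G$ gives
\begin{equation}
\label{eq:back}
f_J \,=\, f(x) \cdot \det\bigl(1+G(Z-X)\bigr).
\end{equation}
The other two assertions follow, since the facts quoted from \cite{LS} persist over the algebraically closed extension $\Omega$ of $\C$.
\end{proof}

We say that $f$ is \emph{connected} if it is not a product $g(x_S)h(x_T)$ for a partition of $[n]$ into non-empty sets $S$ and $T$. Until further notice, $f$ is connected and satisfies the quartet relations, and the root is $r=n$. Then
$$ w_i \,:=\, C_{in} \,=\, \Delta_i/f^2 \,\neq\, 0 \qquad \hbox{for all } i < n. $$
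Indeed, $\Delta_i$ is the determinant of $f$ as a biaffine polynomial in $x_i$ and $x_n$, up to sign. If it vanished then $f$ would have a factorization separating $x_i$ from $x_n$.

Consider the complete graph on $[n-1]$. The \emph{color} of the edge $ij$ is the set of roots in $\Omega$ of
\begin{equation}
\label{eq:color}
w_iw_j \, z^2 - C_{ijn}\, z + C_{ij}.
\end{equation}
An edge or color is \emph{active} if the two roots are distinct. An \emph{orientation} $N$ is a labeling of the two roots as $N_{ij}$ and $N_{ji}$, for every edge. We write
$$ s_{ij} = N_{ij}+N_{ji} \qquad \hbox{and} \qquad d_{ij} = N_{ij}-N_{ji}. $$
An orientation defines a matrix $G = G_N$ with diagonal $C_1,\ldots,C_n$ by
$$ G_{nj} = 1, \qquad G_{in} = w_i, \qquad G_{ij} = w_i N_{ij} \qquad (i,j<n). $$
This matrix is a kernel on each set $\{i,j,n\}$. Conversely, any kernel $G$ on a set containing $n$ is diagonally similar to the restriction of some $G_N$, namely for $N_{ij} = G_{ij}/(G_{in}G_{nj})$. Transposing $G$ reverses all edges. An oriented triangle $ijk$ is \emph{valid} if $G_N$ is a kernel on $\{i,j,k,n\}$. By Lemma \ref{lem:kernel}, each triangle on its own has a valid orientation.

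\begin{lem}
\label{lem:rule}
If $\alpha$ lies in the color of an edge at $i$ then $\partial_i \alpha = w_i \alpha^2$. An oriented triangle $ijk$ is valid if and only if the equation
\begin{equation}
\label{eq:rule}
\partial_k N_{ij} \,\,=\,\, w_k \bigl( N_{ij}^2 - (N_{ik}-N_{ij})(N_{kj}-N_{ij}) \bigr)
\end{equation}
holds, along with the equation obtained by switching $i$ and $j$.
\end{lem}

\begin{proof}
Let $G$ be a kernel on a set $J$ containing $i,j,n$, and consider the matrix $G(y) = (1+GY)^{-1}G$ over $\Omega[[y]]$. We have $\det(1+G(y)Y') = f(x+y+y')/f(x+y)$. Hence the cycle-sums of $G(y)$ are the Taylor series of the $C_I$. It follows that $G_{ij}(y)/(G_{in}(y)G_{nj}(y))$ is a root of the Taylor expansion of (\ref{eq:color}). The only roots in the domain $\Omega[[y]]$ are the Taylor series of $N_{ij}$ and $N_{ji}$, and the constant term shows that we have the former. So, the derivatives of $N_{ij} = G_{ij}/(G_{in}G_{nj})$ in the directions $l \in J$ can be computed by the formal rule $G_{ab} \mapsto -G_{al}G_{lb}$. For $l=i,j$ this gives the first assertion. For $l=k$ it gives (\ref{eq:rule}) in every valid triangle.

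For the converse, set $\alpha = N_{ij}$, $\beta = N_{ji}$ and $\sigma = s_{ik}+s_{jk}$, and let
$$ \Pi = (N_{ik}-\alpha)(N_{kj}-\alpha), \qquad \Pi' = (N_{jk}-\beta)(N_{ki}-\beta). $$
The cycle-sums $C_{ijk}(G_N)$ and $C_{ijkn}(G_N)$ are equal to $w_iw_jw_k$ times
$$ \beta \Pi + \alpha \Pi' + \alpha\beta(\sigma-\alpha-\beta) \qquad \hbox{and} \qquad \Pi+\Pi'+(\alpha+\beta)\sigma-\alpha^2-\beta^2 $$
respectively. Some valid orientation of the triangle agrees with $N$ on the edge $ij$. If $N$ satisfies the two equations, then both orientations have the same $\Pi$ and $\Pi'$. They thus have the same cycle-sums, and $N$ is valid.
\end{proof}

\begin{prop}
\label{prop:global}
If an orientation $N$ satisfies (\ref{eq:rule}) for all distinct $i,j,k<n$, then $G_N$ is a kernel on $[n]$.
\end{prop}

\begin{proof}
Fix $k<n$. Set $g_n = 0$ and $g_i = w_kN_{ki}$ for $i \neq k,n$. From (\ref{eq:rule}) and $\partial_k w_i = -w_iw_k s_{ik}$ we find that $G = G_N$ satisfies
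$$ \partial_k G_{ij} \,=\, -G_{ik}G_{kj} + (g_j-g_i)G_{ij} \qquad \hbox{for distinct } i,j \in [n] \backslash \{k\}. $$
The terms $g_j-g_i$ cancel around any cycle. Hence $\partial_k C_I(G) = -C_{I \cup \{k\}}(G)$ whenever $|I| \geq 2$ and $k \notin I$. The $C_I$ obey the same recursion, and $C_I(G) = C_I$ for $|I| \leq 2$. By induction, this equation holds for all $I$.
\end{proof}

Our task is therefore to make all triangles valid at once. A triangle is \emph{monochromatic}, \emph{isosceles} or \emph{scalene} if it has one, two or three colors. The \emph{legs} of an isosceles triangle are its two edges of equal color. An oriented triangle $ijk$ is \emph{cyclic} if it is monochromatic, its color is active, and $N_{ij} = N_{jk} = N_{ki}$.

\begin{lem}
\label{lem:repeat}
\begin{enumerate}
\item[(a)] If the triangle $ijk$ is valid and $N_{ij}$ lies in the color of some edge at $k$, then $N_{ik} = N_{ij}$ or $N_{kj} = N_{ij}$.
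\item[(b)] If $ijk$ is isosceles with legs $ik$ and $jk$, and $ij$ is active, then no edge at $k$ has the color of $ij$.
\item[(c)] An isosceles triangle with legs $ij$ and $ik$ is valid if and only if $N_{ij} = N_{ik}$. A monochromatic triangle is valid if and only if it is not cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), compare (\ref{eq:rule}) with $\partial_k N_{ij} = w_kN_{ij}^2$. If (b) failed then, by (a), both $N_{ij}$ and $N_{ji}$ would lie in the color of the legs, and the triangle would be monochromatic. For (c), suppose that $ij$ and $ik$ have the same color. Lemma \ref{lem:rule} says that validity means $\Pi = \Pi' = 0$. This holds if and only if $N_{ik} = N_{ij}$ or $(N_{kj},N_{jk}) = (N_{ij},N_{ji})$.
\end{proof}

A vertex $v$ \emph{splits} a set $U \not\ni v$ if the edges from $v$ to $U$ do not all have the same color. The next lemma will be used to rule out cyclic triangles.

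\begin{lem}
\label{lem:cyclic}
If $v$ splits a cyclic triangle, then $v$ forms an invalid triangle with two of its vertices.
\end{lem}

\begin{proof}
Let $N_{12} = N_{23} = N_{31} = \alpha$ and $N_{21} = N_{32} = N_{13} = \beta \neq \alpha$. Suppose the three triangles $ijv$ are valid. Set $a_i = N_{iv}$, $b_i = N_{vi}$ and $P_{ij} = (a_i-\alpha)(b_j-\alpha)$. Let $(i,j,k)$ be a rotation of $(1,2,3)$. We have $\partial_v \alpha = w_v(\alpha^2-P_{ij})$ and $\partial_k\alpha = w_k\alpha^2$. Also, $\partial_k w_v = \partial_v w_k = -w_kw_v(a_k+b_k)$. The identity $\partial_k\partial_v \alpha = \partial_v\partial_k\alpha$ therefore reads
$$ \partial_k P_{ij} \,=\, w_k(2\alpha+a_k+b_k)P_{ij}. $$
On the other hand, (\ref{eq:rule}) gives
\begin{eqnarray*}
\partial_k(a_i-\alpha) &=& w_k\bigl( (\beta+a_k)(a_i-\alpha) - (\beta-\alpha)(a_k-\alpha) \bigr), \\
\partial_k(b_j-\alpha) &=& w_k\bigl( (\beta+b_k)(b_j-\alpha) - (\beta-\alpha)(b_k-\alpha) \bigr).
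\end{eqnarray*}
Comparing these and dividing by $\beta-\alpha$, we get $2P_{ij} = P_{kj}+P_{ik}$. The formula for $\partial_v\alpha$ shows that $P_{12} = P_{23} = P_{31}$. It follows that all six $P_{ij}$ with $i \neq j$ are equal. By symmetry, so are the six products $(a_i-\beta)(b_j-\beta)$. Subtracting, we see that $a_i+b_j$ is constant for $i \neq j$. Hence $a_1=a_2=a_3$ and $b_1=b_2=b_3$, and $v$ does not split the triangle.
\end{proof}

\section{Sextic Links}

In this section we show that the sextic $S_{ijk}$ compares the orientations of the two edges $ij$ and $ik$. Given an orientation, we set $h_{ij} = f^2w_iw_jd_{ij}$, so that $h_{ji} = -h_{ij}$. For a triangle $ijk$ we also set
\begin{equation}
\label{eq:delta}
\delta_i \,=\, (s_{ik}-s_{jk})d_{ij} + (s_{ij}-s_{jk})d_{ik} + (s_{ik}-s_{ij})d_{jk}.
\end{equation}
This expression is symmetric in $j$ and $k$.

\begin{lem}
\label{lem:sextic}
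We have $H_{ij} = h_{ij}^2$. If the triangle $ijk$ is valid then
\begin{equation}
\label{eq:sextic}
2\,\partial_k(w_jd_{ij}) \,=\, w_jw_k\delta_i \qquad \hbox{and} \qquad S_{ijk} \,=\, \Delta_i^2 w_jw_k \delta_i \cdot h_{ij}.
\end{equation}
\end{lem}

\begin{proof}
Replace $x_j$ by $x_j+y$ in $\Delta_i = f^2C_{in}$. Using the matrix $G(y)$ from the proof of Lemma \ref{lem:rule}, we find that the result is
$$ \Delta_i \cdot \bigl(1+y(C_j-w_jN_{ij})\bigr)\bigl(1+y(C_j-w_jN_{ji})\bigr). $$
Its discriminant in $y$ is $H_{ij} = (\Delta_i w_j d_{ij})^2 = h_{ij}^2$. Next, (\ref{eq:rule}) implies
$$ 2\,\partial_k d_{ij} \,=\, w_k\bigl( (s_{ik}+s_{jk})d_{ij} + (s_{ij}-s_{jk})d_{ik} + (s_{ik}-s_{ij})d_{jk} \bigr). $$
Since $\partial_kw_j = -w_jw_ks_{jk}$, this gives the first equation in (\ref{eq:sextic}). The second follows from $S_{ijk} = \Delta_i^3\,\partial_k(H_{ij}/\Delta_i^2) = \Delta_i^3\,\partial_k(w_j^2d_{ij}^2)$.
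\end{proof}

\begin{cor}
\label{cor:necessary}
All walk relations hold on $\V_n$.
\end{cor}

\begin{proof}
By continuity we may assume that $f \in \V_n$ is connected. A kernel on $[n]$ makes all triangles valid. By (\ref{eq:sextic}), we have $S_{i_tj_tk_t} = \lambda_t h_{i_tj_t}$ and $S_{i_tk_tj_t} = \lambda_t h_{i_tk_t}$ with the same factor $\lambda_t$. Moreover, $h_{i_tk_t} = \pm h_{i_{t+1}j_{t+1}}$, with the plus sign when $i_t = i_{t+1}$ and the minus sign otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m$ be the odd number in $\{n-2,n-1\}$, and consider
\begin{equation}
\label{eq:oddcycle}
f \,\,=\,\, x_n + \sum_{i \in \Z/m} t_i\, x_ix_{i+1}.
\end{equation}
Here $\Delta_i = t_{i-1}x_{i-1}+t_ix_{i+1}$. Hence $S_{i,i-1,i+1} = -2t_{i-1}^2t_i$ and $S_{i,i+1,i-1} = -2t_{i-1}t_i^2$. The walk around the $m$-cycle has $\nu = m$, so its relation reads $(t_1\cdots t_m)^3 = 0$. Thus $f \notin \V_n$ if all $t_i$ are non-zero.

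If some $t_i$ is zero then the quadratic part of $f$ has the form $\sum t_{pq}x_px_q$, where $p$ and $q$ run over disjoint sets. Take the matrix with diagonal $(1,\ldots,1,x_n)$ whose other non-zero entries are $x_p$, $t_{pq}x_q$ and $1$, in the positions $(n,p)$, $(p,q)$ and $(q,n)$. It has the form $A+BX$ and determinant $f$, so $f \in \V_n$. We conclude that the restriction to (\ref{eq:oddcycle}) of any polynomial vanishing on $\V_n$ is divisible by $t_1 \cdots t_m$. If the degree is less than $m$, then the restriction is zero.
\end{proof}

We say that the edges $ij$ and $ik$ are \emph{linked} if $\delta_i \neq 0$ for a valid orientation of $ijk$. By (\ref{eq:sextic}), linked edges are active, and being linked is equivalent to $S_{ijk} \neq 0$. The \emph{distance} between two active edges is the least number of links in a path that joins them.

\begin{lem}
\label{lem:links}
\begin{enumerate}
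\item[(a)] An active edge $ij$ is linked to $ik$ or $jk$ if and only if $k$ splits $\{i,j\}$.
\item[(b)] Suppose $ij$ and $ik$ are active, and $jk$ differs in color from both. Then $ij$ and $ik$ have distance at most two within the triangle. They are linked if they have the same color or if $jk$ is inactive.
\item[(c)] If a triangle has exactly one active edge, then its other two edges have the same color.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\partial_is_{ij} = w_i(N_{ij}^2+N_{ji}^2)$, the edges $ij$ and $ik$ have the same color if and only if $s_{ij} = s_{ik}$. Fix a valid orientation of $ijk$. Let $\kappa_i = (s_{ki}-s_{ij})d_{jk}$, and define $\kappa_j,\kappa_k$ by rotating the indices. Then $\delta_i = \kappa_i-\kappa_j-\kappa_k$, and similarly for $\delta_j$ and $\delta_k$.

A monochromatic triangle has no links. In an isosceles triangle with legs $ij$ and $ik$ we have $\kappa_i = 0$ and $\kappa_j = \kappa_k = (s_{jk}-s_{ij})d_{ij}$, by Lemma \ref{lem:repeat}(c). So only the legs can be linked, and they are linked if they are active. In a scalene triangle, $\kappa_i \neq 0$ if and only if $jk$ is active. If $jk$ is inactive then $\delta_j = 0$, so $\kappa_j = \kappa_k$, and the other two edges are either both inactive or linked. If all three edges are active then $\delta_i+\delta_j = -2\kappa_k \neq 0$, and likewise for the other pairs, so there are at least two links. All assertions follow from this list.
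\end{proof}

\section{A Dash of Graph Theory}

We now bound the distance between active edges, and we deduce Theorem~\ref{thm:main}. Let $W \subseteq [n-1]$. A \emph{module} of $W$ is a subset $M$ with $2 \leq |M| < |W|$ that is not split by any vertex of $W$. We call $W$ \emph{prime} if it has no module. In the next three statements, $W$ is prime of cardinality $m \geq 3$, and all edges and links are taken inside $W$.

\begin{lem}
\label{lem:growth}
For every active edge $e$ and every vertex $a$, some edge at $a$ is within distance $m-2$ of $e$.
\end{lem}

\begin{proof}
The edges within distance $t$ of $e$ form a connected graph. Let $U_t$ be its vertex set. If $U_t \neq W$ then some vertex $v$ splits $U_t$, and hence it splits one of these edges. By Lemma \ref{lem:links}(a), $v$ lies in $U_{t+1}$. Thus $U_{m-2} = W$.
\end{proof}

\begin{lem}
\label{lem:triangle}
Let $abc$ be a triangle of active edges in which $ab$ and $ac$ have the same color $\chi$. Then $bc$ is within distance $2m-4$ of $ab$ or $ac$.
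\end{lem}

\begin{proof}
Let $bc = e_0,e_1,\ldots,e_{\ell+1}$ be a shortest path of links from $bc$ to an edge at $a$. Then $\ell+1 \leq m-2$. By Lemma \ref{lem:links}(a), the vertex $a$ splits $e_\ell$ but none of $e_0,\ldots,e_{\ell-1}$. In particular, $\ell \geq 1$, and all edges from $a$ to $e_0 \cup \cdots \cup e_{\ell-1}$ have color $\chi$.

We claim that, for $t \leq \ell-1$, both edges from $a$ to $e_t$ are within distance $t$ of the set $\{ab,ac\}$. This is clear for $t=0$. Let $e_{t-1} = pq$ and $e_t = pv$. Since $v$ splits $\{p,q\}$, one of $pv$ and $qv$ does not have color $\chi$. Then $av$ is linked to $ap$ or $aq$ by Lemma \ref{lem:links}(b), and the claim follows by induction.

Now let $e_{\ell-1} = pq$ and $e_\ell = pv$, so that $av$ does not have color $\chi$. If $av$ and $pv$ have different colors, then $pv$ is within distance two of $ap$. Otherwise $pv$ is linked to $av$, and Lemma \ref{lem:repeat}(b) shows that $qv$ does not have color $\chi$. Nor does $qv$ have the common color of $pv$ and $av$, since $v$ splits $\{p,q\}$. Hence $av$ is within distance two of $aq$. In both cases, the distance from $bc$ to $\{ab,ac\}$ is at most $\ell+3+(\ell-1) \leq 2m-4$.
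\end{proof}

\begin{prop}
\label{prop:diameter}
Any two active edges are within distance $5m-10$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:growth}, it suffices to show that two active edges $ab$ and $ac$ are within distance $4m-8$. This is clear if $bc$ differs in color from both. Otherwise, all three edges are active and the triangle is not scalene. If it is isosceles, then the legs are linked and the base is within distance $2m-4$ of a leg. If it is monochromatic, then each of the three edges is within distance $2m-4$ of another one. The bound follows in either case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The relations are necessary by Lemma \ref{lem:kernel} and Corollary~\ref{cor:necessary}. Suppose $f \neq 0$ satisfies them. If $f = g(x_S)h(x_T)$ then specializing variables shows that $g$ and $h$ satisfy their own relations. By induction on $n$, they are determinantal, and so is $f$. Hence we may assume that $f$ is connected. We shall prove, by induction on $|W|$, that the edges inside any $W \subseteq [n-1]$ can be oriented so that all triangles in $W$ are valid. The theorem then follows from Proposition \ref{prop:global} and Lemma \ref{lem:kernel}. We may assume $|W| \geq 3$.

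Suppose first that $W$ has a module $M$, and pick $a \in M$. Orient $M$ and $(W \backslash M) \cup \{a\}$ by induction, and set
\begin{equation}
\label{eq:module}
N_{vb} = N_{va} \quad \hbox{and} \quad N_{bv} = N_{av} \qquad \hbox{for } b \in M,\ v \in W \backslash M.
\end{equation}
A triangle with exactly two vertices in $M$ is valid by Lemma \ref{lem:repeat}(c). For a triangle $bvv'$ with only $b$ in $M$, the equations (\ref{eq:rule}) for $\partial_{v'}N_{bv}$ and $\partial_{v'}N_{vb}$ are the same as in the triangle $avv'$. So it is valid by Lemma \ref{lem:rule}.

Now let $W$ be prime. Given any orientation, define the \emph{sign} of a link between $ij$ and $ik$ to be $S_{ijk}h_{ik}/(S_{ikj}h_{ij})$. By (\ref{eq:sextic}), this equals $+1$ if $ijk$ is valid, and it equals $\pm 1$ in general. Reversing an edge changes the signs of its links. The relation (\ref{eq:walk}) says that the signs around a closed path of at most $10n$ links multiply to $+1$. Choose a breadth-first spanning tree in the graph of active edges and links, and orient the edges so that all links in this tree are positive. By Proposition \ref{prop:diameter}, any other link closes a cycle of length at most $10|W|-19$ with the tree. Hence all links are positive.

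It follows that every triangle which is not monochromatic is valid. Indeed, the active edges of a scalene triangle are connected by links inside the triangle, so $N$ agrees there with a valid orientation or with its reversal. The legs $ij,ik$ of an isosceles triangle are inactive or linked, so $N_{ij} = N_{ik}$. Thus every invalid triangle is cyclic.

Suppose $abc$ is cyclic, with color $\chi$. Let $bv$ be linked to $bc$. Then $v \neq a$, the vertex $v$ splits $\{b,c\}$, and $cv$ does not have color $\chi$. By Lemma \ref{lem:cyclic}, one of $abv$, $acv$, $bcv$ is cyclic, and this can only be $abv$. The same argument applies to edges $cv$ linked to $bc$. Repeating it, we see that every edge at finite distance from $bc$ forms a cyclic triangle with $a$, and hence does not contain $a$. This contradicts Lemma \ref{lem:growth}. So all triangles in $W$ are valid.
\end{proof}

The assignment problem over a subfield needs only one more condition.

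\begin{cor}
Let $K \subseteq \C$ be a field and $u \in K^{2^n}$ with $u_\emptyset = 1$. Then $u$ is the vector of principal minors of a matrix over $K$ if and only if it satisfies the relations in Theorem \ref{thm:main} and, for every root, all $H_{ij}$ are squares in $K[x]$. For $K = \R$, the last condition can be replaced by $H_{ij} \geq 0$ on $\R^n$.
\end{cor}

\begin{proof}
If $f = \det(X+A)$ and $G = (X+A)^{-1}$ then, by Lemma \ref{lem:sextic} and continuity, $H_{ij}$ is the square of $f^2(G_{ri}G_{ij}G_{jr}-G_{rj}G_{ji}G_{ir})$. For the converse, we may factor $f$ over $K$ and assume that it is connected. Then all colors lie in $K(x)$, so $f$ has a kernel $G_N$ on $[n]$ over $K(x)$, of determinant $1/f$. By (\ref{eq:back}), the value of $G_N^{-1}-X$ at a general point of $K^n$ is the desired matrix. Finally, a real polynomial that is a square over $\C$ is a real square up to sign.
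\end{proof}

\section{Singularities of the Principal Minor Variety}

Let $\mathcal{Z} \subset \V_n$ be the closed set described in Theorem \ref{thm:smooth}. We call a point $f \in \V_n$ \emph{regular} if $f$ is connected, $[n-1]$ is prime, and some edge is active.

\begin{lem}
\label{lem:singular}
The points of $\mathcal{Z}$ are singular on $\V_n$. All other points are regular.
\end{lem}

\begin{proof}
Let $\mathcal{Y}$ be the affine quotient of $\C^{n \times n}$ by diagonal conjugation. It is Cohen-Macaulay \cite{Ho}, and the principal minor map from $\mathcal{Y}$ to the chart $u_\emptyset = 1$ of $\V_n$ is finite \cite[Prop.~7]{LS}. Loewy \cite{Lo} proved that, if $A$ is irreducible and has no cut, then any matrix with the same principal minors is diagonally similar to $A$ or $A^T$. Hence our map has degree two. It is flat over the smooth locus, so its fibers there have length two.

A general matrix $A$ with a given cut has the same principal minors as its partial transpose $A'$, where
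$$ A = \begin{pmatrix} P & ab^T \\ cd^T & Q \end{pmatrix}, \qquad A' = \begin{pmatrix} P & ac^T \\ bd^T & Q^T \end{pmatrix}. $$
Indeed, $X+A$ and $X+A'$ have the same Schur complement with respect to their lower right blocks. Passing to $A'$ fixes the $3$-cycles with two indices in the first block, and it reverses those with two indices in the second block. So $A$, $A'$ and their transposes are four distinct points of one fiber. Near a general symmetric matrix, $\mathcal{Y}$ is the space of matrices with prescribed off-diagonal entries in the last row. By invariance under transposition, the differential of our map kills all skew-symmetric directions supported on $[n-1]$. These form a space of dimension at least three, so the fiber has length at least four. This proves the first assertion.

Next, suppose $f$ has a kernel $G$ on $[n]$ that is symmetric or has a cut. If $G$ is invertible then $G^{-1}-X$ has the same property, and the right side of (\ref{eq:back}) is a multiple of $\det(Z+G^{-1}-X)$. It therefore lies in $\mathcal{Z}$, and by continuity this holds for singular $G$ as well. Every non-regular $f$ has such a kernel. If $f$ is not connected then it has a block diagonal kernel, and this has a cut since $n \geq 4$. If $M$ is a module of $[n-1]$ then $M$ is a cut of the kernel given by (\ref{eq:module}). If no edge is active then $G_N$ is diagonally similar to a symmetric matrix.
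\end{proof}

We now fix a regular point $f_0$ and one of its active edges $e$. Colors and links will refer to $f_0$. Our plan is to recover every $d_{ij}$ from $d_e$, near $f_0$, by a formula of degree $O(n)$. Starting from $e$, we \emph{reach} new edges by two kinds of steps:
\begin{enumerate}
\item[(I)] If $ij$ has been reached and is linked to $ik$, then we reach $ik$.
\item[(II)] If $ij$ and $jk$ have been reached, their colors are different, and $ij$ is active, then we reach $ik$.
\end{enumerate}

\begin{lem}
\label{lem:reach}
Every edge can be reached in $O(n)$ steps.
\end{lem}

\begin{proof}
For active edges this is Proposition \ref{prop:diameter}. Let $ab$ be inactive. Choose a maximal pair of disjoint sets $P \ni a$ and $Q \ni b$, each connected by active edges, with no active edge between them. Set $U = P \cup Q$.

It suffices to reach one edge $pq$ with $p \in P$ and $q \in Q$ in $O(n)$ steps. To see this, take a shortest path of active edges from $p$ to $a$ in $P$. Its consecutive edges are linked, by Lemma \ref{lem:links}(b), so all of them together are reached in $O(n)$ steps. Steps of type (II) along this path lead from $pq$ to $aq$. In the same way we get from $aq$ to $ab$.

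Let $l \notin U$ have an active edge to $U$. By maximality, it has active edges $lp$ and $lq$ to both $P$ and $Q$. If two such edges differ in color, then we reach $pq$ by (II). So assume that all active edges from $l$ to $U$ have one color $\chi$. Suppose $l$ also has an inactive edge to $U$, say to $P$. Then we can choose $p,p' \in P$ with $pp'$ and $lp$ active and $lp'$ inactive. By Lemma \ref{lem:links}(c), the triangle $lqp'$ is isosceles with legs $lp'$ and $qp'$. By Lemma \ref{lem:repeat}(b), the edge $pp'$ does not have color $\chi$. Two steps of type (II) now reach $lp'$ and then $p'q$.

In the remaining case, the complement of $U$ is a disjoint union $L \cup R$. Each vertex of $L$ is joined to all of $U$ in a single active color, and the vertices of $R$ have no active edge to $U$. We shall derive a contradiction by constructing a module. The set $L$ is non-empty, since the active edges form a connected graph on $[n-1]$ by Lemma \ref{lem:growth}. Fix an orientation $N$ with all triangles valid. Start with $M = U$, and repeatedly add to $M$ a vertex that splits it. We show that the following property is preserved:
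\begin{quote}
$(*)$ \ $M \cap L = \emptyset$, and for each $l \in L$ the values $N_{pl}$ and $N_{lp}$ do not depend on $p \in M$.
\end{quote}
This holds for $M=U$ by Lemma \ref{lem:repeat}(c). Let $v$ split $M$. Then $v \in R$ by $(*)$.

We claim that neither $N_{pv}$ nor $N_{vp}$ is constant for $p \in M$. By symmetry, suppose $N_{pv} = \gamma$ for all $p \in M$. Call a vertex outside $U$ \emph{plain} if all its edges to $U$ have color $\{\gamma\}$. Thus $v$ is plain. Some $p \in M$ has $N_{vp} \neq \gamma$. Then $vp$ is active, so $p \in R$, and $p$ is plain by Lemma \ref{lem:links}(c). Let $p'$ be the first plain vertex that was added to $M$. It split the set that preceded it, so there is an earlier vertex $q \in M \cap R$ such that $p'q$ does not have color $\{\gamma\}$. Since $q$ is not plain, some $i \in U$ has $N_{iq} = N_{qi} \neq \gamma$. But $\gamma = N_{qv}$ lies in the color of an edge at $q$. Lemma \ref{lem:repeat}(a), applied to $N_{ip'} = \gamma$ and $N_{p'i} = \gamma$, gives $N_{qp'} = N_{p'q} = \gamma$. This contradiction proves the claim.

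Now pick $p,q \in M$ with $N_{pv} \neq N_{qv}$, and let $l \in L$. Applying $\partial_v$ to $N_{pl} = N_{ql}$ and using (\ref{eq:rule}), we find $(N_{pv}-N_{qv})(N_{vl}-N_{pl}) = 0$. Hence $N_{vl} = N_{pl}$, and similarly $N_{lv} = N_{lp}$. So $(*)$ is preserved. The process ends with a set $M \supseteq U$ that misses $L$ and is split by no vertex. This is impossible because $[n-1]$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
An \emph{expression of degree $d$} is a quotient of two polynomials in $\C[u,x]$, of degree at most $d$ in $u$, whose denominator does not become zero in $\C[x]$ at $f_0$. For instance, $w_i^{\pm 1}$, $s_{ij}$, and $D^{\pm 1}$ for $D = d_e^2$, are expressions of bounded degree.

Let $f = \det(A+BX)$ with $A$ and $B$ general, oriented by a kernel on $[n]$. In a step of type (I), the equation $S_{ijk}h_{ik} = S_{ikj}h_{ij}$ writes $d_{ik}$ as a multiple of $d_{ij}$. In a step of type (II), both $H_{ij}$ and $s_{ij}-s_{jk}$ are non-zero at $f_0$. By (\ref{eq:sextic}), we have $\delta_i = S_{ijk}h_{ij}/(\Delta_i^2w_jw_kH_{ij})$, and so (\ref{eq:delta}) writes $d_{ik}$ as a linear combination of $d_{ij}$ and $d_{jk}$. In both cases the coefficients are expressions of bounded degree. Along a sequence of steps, the product of their denominators is a common denominator. Hence Lemma \ref{lem:reach} yields expressions $\rho_{ij} = -\rho_{ji}$ of degree $O(n)$ with $d_{ij} = \rho_{ij}d_e$.

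Introduce a symbol $\zeta$ with $\zeta^2 = D$ and $\partial_k\zeta = \zeta\,\partial_kD/(2D)$, and set
\begin{equation}
\label{eq:formula}
N_{ij} \,=\, (s_{ij}+\rho_{ij}\zeta)/2.
\end{equation}
Substitute this into the equations (\ref{eq:rule}) and $w_iw_jN_{ij}N_{ji} = C_{ij}$. Each takes the form $E_0+E_1\zeta = 0$, where $E_0$ and $E_1$ are expressions of degree $O(n)$. For our general $f$, the equations hold for both $\zeta = d_e$ and $\zeta = -d_e$, since we may transpose the kernel. Hence $E_0$ and $E_1$ vanish. The coefficients with respect to $x$ of their numerators are therefore relations on the cone over $\V_n$. They have degree at most $cn$, where $c$ depends neither on $n$ nor on $f_0$.

Let $\mathcal{J} \subset \C[u]$ be the ideal generated by all relations of degree at most $cn$. Let $f = f_0+\epsilon f_1$, with $\epsilon^2 = 0$, be a tangent vector to the scheme of $\mathcal{J}$. Fix a square root of $D(f_0)$ in $\C(x)$. It exists because $f_0$ has a kernel over $\C(x)$, and it lifts uniquely to a square root $\zeta$ of $D(f)$ in $\C(x)[\epsilon]$. Then (\ref{eq:formula}) satisfies all of the above equations. The proof of Proposition \ref{prop:global} applies without change over $\C(x)[\epsilon]$, and it shows that $G_N$ is a kernel of $f$. Specializing $x$ to a general point $\xi \in \C^n$, chosen independently of $f_1$, we obtain
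$$ f(z) \,=\, \lambda \cdot \det\bigl(1+G\,(Z-\diag(\xi))\bigr). $$
Here $\lambda$ and $G$ are defined over $\C[\epsilon]$, their reductions modulo $\epsilon$ do not depend on $f_1$, and $G_{nj} = 1$ for $j<n$. Thus $f_1$ lies in the image of the differential, at a fixed point, of a map from $\C^{n^2-n+2}$. The tangent space of $\mathcal{J}$ at $f_0$ has dimension at most $n^2-n+2$, which is the dimension of the cone over $\V_n$. Hence the scheme of $\mathcal{J}$ is smooth at $f_0$ and coincides there with that cone. Together with Lemma~\ref{lem:singular}, this proves both assertions.
\end{proof}

The order $n$ in Theorem \ref{thm:smooth} is also optimal. For even $n \geq 6$, consider the point (\ref{eq:oddcycle}) with exactly one $t_i$ equal to zero. Its active edges form a path through $[n-1]$, so it is regular and hence smooth. Relations of degree less than $n-1$ do not cut out $\V_n$ in any neighborhood of this point.

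Two questions are left open. We have not found the best constant in Theorem \ref{thm:main}. More importantly, for $n \geq 5$ we do not know whether relations of degree $O(n)$ generate the prime ideal at the singular points of $\V_n$.

\begin{remark}
\label{rem:credit}
The use of the matrix $(X+A)^{-1}$ goes back to Hartfiel and Loewy \cite{HL, Lo}. Aravind et al.~\cite{ACG} showed that, for irreducible $A$ and general $X$, its principal minors of order at most four determine all the others. Proposition \ref{prop:global} is a counterpart of their theorem in which no matrix $A$ is assumed to exist. The Rayleigh differences $\Delta_i$ and their discriminants are the main tool in \cite{AV1, AV2}. The partial transpose in Lemma \ref{lem:singular} is taken from \cite{Al, CGGR}, where the fibers of the principal minor map are studied. Section 4 is modeled on the theory of transitive orientations of graphs \cite{Ga, Gh, GH}. Links play the role of the forcing relation, and Lemma \ref{lem:triangle} is a colored and quantitative form of the triangle lemma in that theory. The argument for Lemma \ref{lem:growth} is the one behind chains in prime graphs \cite{CKOS}.
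\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A.~Al Ahmadieh: The fiber of the principal minor map, {\tt arXiv:2309.00806}.

\bibitem{AV1} A.~Al Ahmadieh and C.~Vinzant: Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials, {\tt arXiv:2105.13444}.

\bibitem{AV2} A.~Al Ahmadieh and C.~Vinzant: Determinantal representations and the image of the principal minor map, {\em Int. Math. Res. Not.} (2024), no.~10.

\bibitem{ACG} A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and C.~Saha: Learning read-once determinants and the principal minor assignment problem, {\tt arXiv:2603.04255}.

\bibitem{CGGR} A.~Chatterjee, S.~Ghosh, R.~Gurjar and R.~Raj: Characterizing and testing principal minor equivalence of matrices, ECCC Report TR24-150 (2024).

\bibitem{CKOS} M.~Chudnovsky, R.~Kim, S.~Oum and P.~Seymour: Unavoidable induced subgraphs in large graphs with no homogeneous sets, {\tt arXiv:1504.05322}.

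\bibitem{Ga} T.~Gallai: Transitiv orientierbare Graphen, {\em Acta Math. Acad. Sci. Hungar.} {\bf 18} (1967) 25--66.

\bibitem{Gh} A.~Ghouila-Houri: Caract\'erisation des graphes non orient\'es dont on peut orienter les ar\^etes de mani\`ere \`a obtenir le graphe d'une relation d'ordre, {\em C. R. Acad. Sci. Paris} {\bf 254} (1962) 1370--1371.

\bibitem{GH} P.~Gilmore and A.~Hoffman: A characterization of comparability graphs and of interval graphs, {\em Canad. J. Math.} {\bf 16} (1964) 539--548.

\bibitem{HL} D.~Hartfiel and R.~Loewy: On matrices having equal corresponding principal minors, {\em Linear Algebra Appl.} {\bf 58} (1984) 147--167.

\bibitem{Ho} M.~Hochster: Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes, {\em Ann. of Math.} {\bf 96} (1972) 318--337.

\bibitem{HSn} O.~Holtz and H.~Schneider: Open problems on GKK $\tau$-matrices, {\em Linear Algebra Appl.} {\bf 345} (2002) 263--267.

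\bibitem{HS} O.~Holtz and B.~Sturmfels: Hyperdeterminantal relations among symmetric principal minors, {\em J. Algebra} {\bf 316} (2007) 634--648.

\bibitem{LS} S.~Lin and B.~Sturmfels: Polynomial relations among principal minors of a $4{\times}4$-matrix, {\em J. Algebra} {\bf 322} (2009) 4121--4131, {\tt arXiv:0812.0601}.

\bibitem{Lo} R.~Loewy: Principal minors and diagonal similarity of matrices, {\em Linear Algebra Appl.} {\bf 78} (1986) 23--64.

\bibitem{Mu} D.~Mumford: Varieties defined by quadratic equations, in {\em Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969), Cremonese, Rome, 1970, 29--100.

\bibitem{O} L.~Oeding: Set-theoretic defining equations of the variety of principal minors of symmetric matrices, {\em Algebra Number Theory} {\bf 5} (2011) 75--109.

\end{thebibliography}

\end{document}
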